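\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{myclaim}{Claim}
\newcommand{\ival}[2]{\llbracket #1, #2\rrbracket}
\newcommand{\VAR}{\textrm{VAR}}
\newcommand{\POS}{\textrm{POS}}
\newcommand{\NEG}{\textrm{NEG}}

\begin{document}

\title{The hardness of routing one flow and one path on one face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is NP-complete to decide whether an undirected planar graph contains $k$ paths from $s$ to $t$ and a single path from $s'$ to $t'$, all edge-disjoint, even when the four terminals are on the outer face. This strengthens a theorem of Naves, in which both requests are unbounded. Our reduction needs only $k$ inner vertices of degree four, the least possible number, and all other inner vertices have degree at most three. Under the Exponential Time Hypothesis it excludes running time $2^{o(\sqrt n)}$ on $n$-vertex graphs, which is tight for these instances. A second reduction shows that routing one flow and one path is also NP-complete in planar acyclic digraphs with all terminals on the outer face.
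\end{abstract}

\section{Introduction}

In the edge-disjoint paths problem, we are given pairs of terminals in a graph, each with a request, and must join each pair by the requested number of paths without using an edge twice. For one pair, this is the maximum flow problem. For a bounded total request, Robertson and Seymour~\cite{RS} gave a polynomial algorithm in undirected graphs. For two pairs with arbitrary requests, Even, Itai and Shamir~\cite{EIS} proved NP-completeness. One request equals $1$ in their directed reduction, but both are large in the undirected one.

Suppose now that the graph is planar and that one face contains all terminals. Eulerian instances are then settled by the theorem of Okamura and Seymour~\cite{OS}. Without the parity condition, Schw\"arzler~\cite{Schw} showed the problem to be NP-complete, and Naves~\cite{Naves} brought the number of pairs down to two. Both requests in Naves' undirected reduction grow with the input. We refer to Naves and Seb\H{o}~\cite{NS} for a survey of neighbouring cases.

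This leaves the first case beyond maximum flow: one flow and one additional path. We prove that it is already NP-complete in undirected planar graphs with the terminals on the outer face (Theorem~\ref{th:main}). We know of no earlier hardness proof for this case in undirected graphs, even without planarity. The additional request may be any fixed positive integer. This completes the picture for two pairs on one face. If the pairs do not alternate around the face, the graph stays planar when the demand edges are added, and the problem is polynomial~\cite{Sebo}. If they alternate, it is polynomial when one request is zero or both are bounded, and NP-complete when one is a positive constant and the other is part of the input.

The reduction has quadratic size, where that of~\cite{Naves} is quartic, and this yields a tight lower bound under the Exponential Time Hypothesis. It also determines the best additive error with which the flow can be maximized in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.

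For planar digraphs, Naves~\cite{Naves} proved hardness in acyclic digraphs with two unbounded requests, and separately for one flow and one path when directed cycles are allowed. We obtain both restrictions at once, with the terminals on the outer face (Theorem~\ref{th:dag}).

\section{Definitions}

An \emph{instance} consists of a graph $G$, four distinct \emph{terminals} $s,t,s',t'$, and an integer $k$. A \emph{solution} is a family of pairwise edge-disjoint paths, made of $k$ $(s,t)$-paths and one $(s',t')$-path. The latter is always called $P$. Paths are simple, which is no loss of generality, and $P[x,y]$ is the subpath of $P$ between $x$ and $y$. Graphs are undirected until Section~\ref{sec:dag}. We write $\ival{i}{j}$ for $\{i,\dots,j\}$.

Vertices other than the terminals are \emph{inner} vertices. An inner vertex of degree four is a \emph{crossing vertex}. An instance is \emph{critical} if:
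\begin{itemize}
\item[$(i)$] $G$ is embedded in a rectangle and meets its boundary only in the terminals, with $s$ on the left side, $t$ on the right side, $s'$ at the bottom and $t'$ at the top;
\item[$(ii)$] $s$ and $t$ have degree $k$, and $s'$ and $t'$ have degree $1$;
\item[$(iii)$] there are exactly $k$ crossing vertices, and the other inner vertices have degree at most $3$.
\end{itemize}
By Jordan's theorem, a curve from $s$ to $t$ in the rectangle meets every curve from $s'$ to $t'$ in the rectangle.

\section{Outline of the proof}

We reduce from three-dimensional matching. From~\cite{Naves} we take the idea of allowing crossings only at chosen vertices, and of comparing their number with the number of crossings required. In a critical instance the two numbers are equal, so \emph{$P$ must visit every crossing vertex} (Lemma~\ref{lem:order}).

We attach some crossing vertices alternately to $s$ and to $t$. This forces $P$ to travel back and forth across the whole graph, making one hairpin for each element to be covered. Each hairpin has to collect three more crossing vertices, one for each triple containing the element. The position of the turn ensures that one of them is collected on the way out and two on the way back (Figure~\ref{fig:hairpin}). The first is the triple \emph{selected} by the element.

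\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.65cm,y=0.42cm]
\draw[very thick] (0,-1)--(-1,0)--(0,1)--(4.5,1)--(5.5,2)--(9,2)--(10,3)
 --(9,4)--(7.5,4)--(6.5,5)--(3.5,5)--(2.5,6)--(0,6)--(-1,7)--(0,8);
\draw[dashed] (-2,0)--(11,0);
\draw[dashed] (-2,2)--(4.5,2)--(5.5,1)--(11,1);
\draw[dashed] (-2,3)--(11,3);
\draw[dashed] (-2,4)--(6.5,4)--(7.5,5)--(11,5);
\draw[dashed] (-2,5)--(2.5,5)--(3.5,6)--(11,6);
\draw[dashed] (-2,7)--(11,7);
\foreach \x/\y in {-1/0,5/1.5,10/3,7/4.5,3/5.5,-1/7} \fill (\x,\y) circle (3pt);
\node[below left] at (-1,0) {$a_e$};
\node[above left] at (-1,7) {$a_{e+1}$};
\node[above right] at (10,3) {$b_e$};
\node at (-3,3.5) {$s$};
\node at (12,3.5) {$t$};
\end{tikzpicture}
\caption{The hairpin of an element $e$ that selects its second triple. The path $P$ is thick and the $(s,t)$-paths are dashed.}
\label{fig:hairpin}
\end{figure}

The three crossing vertices of a triple lie in one column of a grid. To select the triple, the lower branch of a hairpin must climb to the corresponding vertex, and so pushes upwards all the paths above it in that column. This leaves so little room that \emph{the next element of the triple must select it too} (Lemma~\ref{lem:count}). A count then shows that the selected triples form a perfect matching.

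\section{Preliminaries}

\subsection{Ordering the crossings}

In a critical instance, number the edges at $s$ from $0$ to $k-1$, from bottom to top, and do the same at $t$. Given a solution, let $Q_i$ be the $(s,t)$-path starting with edge $i$.

\begin{lemma}\label{lem:order}
In a solution of a critical instance, $P$ avoids $s$ and $t$, and meets each $Q_i$ in exactly one vertex $c_i$. The vertices $c_0,\dots,c_{k-1}$ are the crossing vertices, and $P$ visits them in this order from $s'$. The path $Q_i$ ends with edge $i$ at $t$.
\end{lemma}

\begin{proof}
The paths $Q_i$ use all edges at $s$ and $t$, so $P$ avoids these two vertices. No $Q_i$ contains $s'$ or $t'$, which have degree $1$. By Jordan's theorem, $P$ therefore meets each $Q_i$ in an inner vertex. An inner vertex lying on two paths of the solution is a crossing vertex, and lies on no third path. As there are only $k$ crossing vertices, each $Q_i$ meets $P$ exactly once, and these meetings use up all crossing vertices.

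Hence the paths $Q_i$ are internally vertex-disjoint. They cut the rectangle into $k+1$ regions, ordered from bottom to top, and reach $t$ in the order in which they leave $s$. Since $Q_i$ separates $s'$ from the inner vertices of $Q_{i+1}$, the path $P$ visits $c_i$ before $c_{i+1}$.
\end{proof}

The same argument shows that there would be no solution with fewer than $k$ crossing vertices.

\subsection{Regular matching instances}

\begin{problem}[Regular Three-Dimensional Matching]\label{pb:3dm}\hfill\\
{\sc Input}: disjoint sets $A_0,A_1,A_2$ of size $q$, and a list of $3q$ triples of $A_0\times A_1\times A_2$, such that every element is in exactly three triples. Repetitions are allowed and count as different triples.\\
{\sc Output}: Is there a perfect matching, that is, a set of triples covering each element exactly once?
\end{problem}

The hardness of this problem is classical. Since we need a linear bound on the size, we give a proof. It combines standard gadgets in the style of~\cite{Schaefer,GJ,DF}.

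\begin{lemma}\label{lem:3dm}
A {\sc 3-Sat} formula with $m$ clauses can be transformed in polynomial time into an equivalent instance of Problem~\ref{pb:3dm} with $q=O(m)$.
\end{lemma}

\begin{proof}
We first write equations in $0/1$ unknowns, each saying that a sum of three terms is $1$. The equation $f+f+g=1$ forces $f=0$. For each variable $x$, we take unknowns $x,\bar x$ and the equation $x+\bar x+f=1$. For each clause $l_1\lor l_2\lor l_3$, we take four new unknowns and the equations
\[
\bar l_1+w_1+w_2=1,\qquad l_2+w_2+w_3=1,\qquad \bar l_3+w_3+w_4=1.
\]
These can be solved for $w_1,\dots,w_4$ unless $l_1=l_2=l_3=0$. So the system is equivalent to the formula.

For each equation $C$, create elements $\alpha_C,\beta_C,\gamma_C$. For each occurrence $o$ of an unknown, create $\alpha_o,\beta_o,\gamma_o$. The three letters define $A_0,A_1,A_2$. Order the occurrences of each unknown cyclically, and let $o^+$ be the successor of $o$. For an occurrence $o$ in the equation $C$, take the triples
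\[
T_o=(\alpha_o,\beta_o,\gamma_C),\qquad U_o=(\alpha_C,\beta_C,\gamma_o),\qquad\text{and two copies of }F_o=(\alpha_{o^+},\beta_o,\gamma_o).
\]
Every element is in three triples. From a solution of the system, we get a perfect matching by taking $T_o$ and $U_o$ when $o$ has value $1$, and one copy of $F_o$ otherwise.

Conversely, consider a perfect matching. As $\beta_o$ and $\alpha_{o^+}$ are covered once, it contains $T_o$ if and only if it contains $T_{o^+}$. Give value $1$ to the unknowns whose triples $T_o$ are taken. Each equation $C$ holds, because $\gamma_C$ is covered once.
\end{proof}

\section{Implementing the grid}

\subsection{The basic graph}

Let $N$ be a positive integer. For each \emph{column} $x\in\ival{0}{12N}$ and each \emph{row} $y\in\ival{0}{7N+6}$, draw a short horizontal edge centred at the point $(x,y)$, with left end $u_{x,y}$ and right end $v_{x,y}$. We call it the \emph{slot} $(x,y)$. Whenever the vertices exist, join $v_{x,y}$ to $u_{x+1,y}$, and also
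\begin{itemize}
\item to $u_{x+1,y+1}$, if $x \bmod 12\in\ival{0}{5}$;
\item to $u_{x+1,y-1}$, if $x \bmod 12\in\ival{6}{11}$.
\end{itemize}
This defines a plane graph $W_N$ of maximum degree $3$. In each period of twelve columns, a path can climb up to six rows and come back down.

\begin{lemma}\label{lem:shift}
For each $j\in\ival{0}{N-1}$, let $h_j:\ival{0}{7N}\to\ival{0}{6}$ be nondecreasing. There are vertex-disjoint paths $R_0,\dots,R_{7N}$ in $W_N$, running from left to right, such that $R_i$ uses row $i$ in every column divisible by $12$, and row $i+h_j(i)$ in column $12j+6$.
\end{lemma}

\begin{proof}
For $x\in\ival{0}{12}$, let $R_i$ use row $i+\min\{h_j(i),\,x,\,12-x\}$ in column $12j+x$. Successive slots are joined by an edge of $W_N$. In each column the row is strictly increasing in $i$, so the paths are disjoint.
\end{proof}

\subsection{Adding crossing vertices}

To \emph{pinch} the slots $(x,y)$ and $(x,y+1)$ is to subdivide both and identify the two new vertices, at the point $(x,y+\frac12)$. The resulting vertex is a \emph{pinch} of \emph{height} $y$. It has degree $4$, and the graph is still plane. No slot will be pinched twice.

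The vertical line through a column meets the graph only in its pinches and in the midpoints of its other slots. Among edge-disjoint paths that do not end in this column, at most two pass through a pinch and at most one through a midpoint. Thus the number of these paths meeting a closed segment of the line is at most the number of slots that the segment meets, a pinch counting as two slots.

\section{Reduction}

Consider an instance of Problem~\ref{pb:3dm}, and put $N=3q$ and $k=5N+1$. Number the elements from $0$ to $N-1$ so that element $e$ belongs to $A_{\kappa(e)}$, where $\kappa(e)=\lfloor e/q\rfloor$. Call the triples $\tau_0,\dots,\tau_{N-1}$. We build $G$ from $W_N$ in three steps.
\begin{itemize}
\item For each triple $\tau_j$ and each $e\in\tau_j$, make a pinch $z_{e,j}$ in column $12j+6$, of height
\[
y_e=7e+5+\kappa(e).
\]
\item On the left, add a vertex $a_e$ for each $e\in\ival{0}{N}$, adjacent to $s$, $u_{0,7e-1}$, $u_{0,7e}$ and $u_{0,7e+1}$. Here $u_{0,-1}$ stands for $s'$, and $u_{0,7N+1}$ is replaced by $t'$. Also join $s$ to $u_{0,y}$ for every $y\in\ival{0}{7N}$ with $y \bmod 7\in\{2,3,4,5\}$.
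\item On the right, add a vertex $b_e$ for each $e\in\ival{0}{N-1}$, adjacent to $t$, $v_{12N,7e+2}$, $v_{12N,7e+3}$ and $v_{12N,7e+4}$. Also join $t$ to $v_{12N,y}$ for every $y\in\ival{0}{7N}$ with $y \bmod 7\in\{0,1,5,6\}$.
\end{itemize}
Each $a_e$ and each $b_e$ is attached to consecutive rows. So $G$ is embedded in a rectangle as required, with $s'$ below $a_0$ and $t'$ above $a_N$. Both $s$ and $t$ have degree $5N+1$. The crossing vertices are the $3N$ pinches, the $N+1$ vertices $a_e$ and the $N$ vertices $b_e$. Hence the instance is critical, and it has $O(N^2)$ vertices. Counting from the bottom, $sa_e$ is edge $5e$ at $s$, and $b_et$ is edge $5e+2$ at $t$.

\subsection{Passes}

Fix a solution. By Lemma~\ref{lem:order}, we have $a_e=c_{5e}$ and $b_e=c_{5e+2}$. So $P$ visits $a_0,b_0,a_1,b_1,\dots,a_N$ in this order. Its \emph{passes} are the subpaths
\[
P_{2e}=P[a_e,b_e],\qquad P_{2e+1}=P[b_e,a_{e+1}]\qquad(e\in\ival{0}{N-1}).
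\]
The passes and the paths $Q_i$ are called \emph{strands}. Strands are pairwise edge-disjoint. Each pass extends to an $(s,t)$-path by adding an edge at $s$ and an edge at $t$.

If a pinch $z=c_i$ lies on the pass $P_h$, its \emph{rank} is $\rho(z)=i+h$. Ranks increase along $P$. The pinches are the vertices $c_{5f+1},c_{5f+3},c_{5f+4}$ for $f\in\ival{0}{N-1}$, and
\begin{equation}\label{eq:ranks}
\rho(c_{5f+1})=7f+1,\qquad \rho(c_{5f+3})=7f+4,\qquad \rho(c_{5f+4})=7f+5.
\end{equation}

\begin{lemma}\label{lem:count}
Let $z$ be a pinch of height $y$.
\begin{itemize}
\item[$(i)$] $\rho(z)\le y$.
\item[$(ii)$] If $z'$ is a pinch of height $y'>y$ in the same column, then $\rho(z')-\rho(z)\le y'-y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=c_i$ lie on $P_h$.

$(i)$ Let $\sigma$ be the closed vertical segment from the bottom of the rectangle to $z$. It meets $y+2$ slots. We claim that it meets all the $\rho(z)+2$ strands $Q_0,\dots,Q_i,P_0,\dots,P_h$, which gives the inequality.

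The strands $Q_i$ and $P_h$ contain $z$. Take any other strand of the list, extended to an $(s,t)$-path if it is a pass. By Lemma~\ref{lem:order}, it is disjoint from $P[z,t']$. It must meet the curve that starts from $s'$ and follows the bottom side, then $\sigma$, then $P[z,t']$. So it meets $\sigma$. The two edges added to a pass do not meet $\sigma$, and the claim follows.

$(ii)$ Let $z'=c_{i'}$ lie on $P_{h'}$. If $i'<i$, the left-hand side is negative, so assume $i<i'$. The closed vertical segment $\sigma$ from $z$ to $z'$ meets $y'-y+2$ slots. Consider the $\rho(z')-\rho(z)+2$ strands
\[
Q_i,\dots,Q_{i'},\;P_h,\dots,P_{h'}.
\]
Each of $Q_i,Q_{i'},P_h,P_{h'}$ contains $z$ or $z'$. Each of the others, extended if it is a pass, is disjoint from $P[s',z]$ and $P[z',t']$. It must meet the curve formed by these two subpaths and $\sigma$. Hence all these strands meet $\sigma$, and the inequality follows.
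\end{proof}

We say that $e$ \emph{selects} a triple $\tau_j$ containing it if $\rho(z_{e,j})=7e+1$.

\begin{lemma}\label{lem:select}
The three pinches of an element $e$ have ranks $7e+1$, $7e+4$ and $7e+5$, in some order. In particular, $e$ selects exactly one triple.
\end{lemma}

\begin{proof}
For a pinch $z=z_{e,j}$, put $e(z)=e$, and let $f(z)$ be its index $f$ in~\eqref{eq:ranks}. Lemma~\ref{lem:count}$(i)$ gives
\[
7f(z)+1\le\rho(z)\le y_e\le 7e+7,
\]
so $f(z)\le e(z)$. Both functions take each value of $\ival{0}{N-1}$ exactly three times, so they have the same sum. Therefore $f(z)=e(z)$ for every pinch.
\end{proof}

\begin{lemma}\label{lem:matching}
The selected triples form a perfect matching.
\end{lemma}

\begin{proof}
Let $M_i$ be the set of triples selected by elements of $A_i$. By Lemma~\ref{lem:select}, it has size $q$ and covers each element of $A_i$ once.

Let $i\in\{0,1\}$, let $e\in A_i$ select $\tau_j$, and let $e'$ be the element of $\tau_j$ in $A_{i+1}$. Then $y_{e'}-y_e=7(e'-e)+1>0$, and Lemma~\ref{lem:count}$(ii)$ gives
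\[
\rho(z_{e',j})\le (7e+1)+7(e'-e)+1=7e'+2.
\]
By Lemma~\ref{lem:select}, this rank is $7e'+1$, so $e'$ selects $\tau_j$. Hence $M_0\subseteq M_1\subseteq M_2$. These sets have the same size, so they are equal.
\end{proof}

\subsection{Proof of the reduction}

\begin{theorem}\label{th:main}
The edge-disjoint paths problem in undirected planar graphs is strongly NP-complete, even with only two demand edges, one of them of request $1$, and with all terminals on the outer face. It remains so on critical instances.
\end{theorem}

\begin{proof}
The problem is in NP, and the instance above is critical and is built in polynomial time. If it has a solution, Lemma~\ref{lem:matching} gives a perfect matching. By Lemma~\ref{lem:3dm}, it remains to turn a perfect matching $M$ into a solution.

For an element $e$, let $\tau_{j_0}$ be its triple in $M$, and let $\tau_{j_1},\tau_{j_2}$ be its other triples, with $j_1<j_2$. Put
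\[
\rho_{e,j_0}=7e+1,\qquad \rho_{e,j_1}=7e+5,\qquad \rho_{e,j_2}=7e+4.
\]
Fix a triple $\tau_j$, and consider the numbers $y_e-\rho_{e,j}$ for its three elements, in increasing order of $e$. If $\tau_j\in M$, they are $4,5,6$. Otherwise they belong to $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$ respectively. In both cases they are nondecreasing. The three pairs $\{\rho_{e,j},\rho_{e,j}+1\}\subseteq\ival{7e+1}{7e+6}$ are disjoint and come in the same order. So there is a nondecreasing function $h_j:\ival{0}{7N}\to\ival{0}{6}$ with
\[
h_j(\rho_{e,j})=h_j(\rho_{e,j}+1)=y_e-\rho_{e,j}\qquad\text{for all }e\in\tau_j.
\]
Apply Lemma~\ref{lem:shift}. In $G$, the paths $R_0,\dots,R_{7N}$ are edge-disjoint, and the two paths through $z_{e,j}$ have indices $\rho_{e,j}$ and $\rho_{e,j}+1$. Reconnect the four edges at every pinch so that the two paths cross there. We obtain $7N+1$ edge-disjoint paths running from left to right.

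The path starting in row $7e+1$ changes index only at $z_{e,j_0}$, and ends in row $7e+2$. The path starting in row $7e+6$ changes index at $z_{e,j_1}$ and then at $z_{e,j_2}$, and ends in row $7e+4$. Joined through $b_e$, they give a path from $a_e$ to $a_{e+1}$, as in Figure~\ref{fig:hairpin}. Let $P$ be the concatenation of these paths over all $e$, together with $s'a_0$ and $a_Nt'$.

There remain $5N+1=k$ paths. They start in the rows congruent to $0,2,3,4,5$ modulo $7$, and end in the rows congruent to $0,1,3,5,6$. Extend them to $s$ and $t$, through $a_e$ for the path starting in row $7e$, through $b_e$ for the path ending in row $7e+3$, and directly in all other cases. No edge is used twice, so this is a solution.
\end{proof}

\begin{corollary}
For every fixed $r\ge1$, the undirected planar edge-disjoint paths problem is NP-complete with two demand edges, one of them of request $r$, and with all terminals on the outer face.
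\end{corollary}

\begin{proof}
Add $r-1$ edges $s's$ and $r-1$ edges $st'$ along the boundary of the rectangle. A solution of the old instance clearly extends. In a solution of the new one, the $(s',t')$-paths use all edges at $s'$ and $t'$. So the $(s,t)$-paths lie in $G$ and use all old edges at $s$. The path starting with $s'a_0$ then cannot reach $s$, and lies in $G$ too.
\end{proof}

\begin{corollary}
Under the Exponential Time Hypothesis, critical instances with $n$ vertices cannot be decided in time $2^{o(\sqrt n)}$, nor in time $2^{o(k)}n^{O(1)}$. They can be decided in time $2^{O(\sqrt n)}$.
\end{corollary}

\begin{proof}
The hypothesis excludes time $2^{o(m)}$ for {\sc 3-Sat} with $m$ clauses~\cite{IPZ}, and our reduction gives $k=O(m)$ and $n=O(m^2)$.

For the upper bound, label each edge as unused, or with one of the two commodities and a direction. The labels of the edges at the terminals are forced. By flow decomposition, there is a solution if and only if some labelling conserves both commodities at every inner vertex. The inner vertices have degree at most $4$ and induce a planar graph, which has treewidth $O(\sqrt n)$. The usual dynamic program, recording the labels of the edges incident to each bag, takes time $2^{O(\sqrt n)}$.
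\end{proof}

In a connected graph, let $\lambda$ be the maximum number of edge-disjoint $(s,t)$-paths, and let $\mu\le\lambda$ be the maximum number that can be routed together with one $(s',t')$-path.

\begin{corollary}
A solution with at least $\lambda-2$ $(s,t)$-paths can always be found in polynomial time. It is NP-hard to distinguish $\mu=\lambda$ from $\mu=\lambda-2$, even in planar graphs with all terminals on the outer face.
\end{corollary}

\begin{proof}
Take $\lambda$ edge-disjoint $(s,t)$-paths and any $(s',t')$-path. If the latter meets the family, discard a path through the first meeting vertex and a path through the last. Both contain $s$, so $s'$ and $t'$ are connected without using an edge of the remaining paths.

For the hardness, note that $G$ always has $k$ edge-disjoint $(s,t)$-paths. Start them in the rows congruent to $0,2,3,4,5$ modulo $7$. Raise those in rows $7e+4$ and $7e+5$ by one row after column $0$, and lower those in rows $7e+2$ by one row after column $6$. They extend to $s$ and $t$ as in the proof of Theorem~\ref{th:main}.

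Now place one copy of $G$ above another. Identify the two vertices $s$, and the two vertices $t$. Identify $t'$ of the lower copy with $s'$ of the upper copy, and call this vertex $w$. Then $\lambda=2k$, and $\mu=2k$ if $G$ has a solution. Suppose conversely that $2k-1$ paths can be routed together with $P$. Only one edge is left at $s$ and at $t$, so $P$ avoids both, and must use the two edges at $w$. Every $(s,t)$-path then stays in one copy, and one copy contains $k$ of them. Hence $G$ has a solution.
\end{proof}

\section{Directed case}\label{sec:dag}

The hairpins cannot be used in an acyclic digraph, so we give a different reduction.

\begin{theorem}\label{th:dag}
The arc-disjoint paths problem in planar acyclic digraphs is NP-complete, even with only two demand arcs, one of them of request $1$, and with all terminals on the outer face.
\end{theorem}

Call a formula in conjunctive normal form \emph{nested} if its variables and its occurrences of literals are listed together, as items $1,\dots,k$, so that the following holds.
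\begin{itemize}
\item The occurrences of each clause are consecutive.
\item A positive occurrence $i$ precedes its variable $j$, and defines the \emph{positive interval} $\ival{i}{j}$. A negative occurrence $i$ follows its variable $j$, and defines the \emph{negative interval} $\ival{j}{i}$.
\item Two intervals of the same sign are disjoint, or one contains the other.
\end{itemize}

\begin{myclaim}\label{cl:nested}
Satisfiability is NP-hard for nested formulas, given with their lists.
\end{myclaim}

\begin{proof}
De Berg and Khosravi~\cite{BK} proved that satisfiability is NP-hard for formulas given with the following drawing. Variables are disjoint segments of the horizontal axis. Every clause is a horizontal segment, and is either all positive and below the axis, or all negative and above it. Each occurrence is a vertical segment joining the clause to the variable, and there are no crossings.

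We may put the clauses at odd integer heights of linear size. In the interior of each vertical segment, put a new variable at every even height. At every odd height in its interior, put a new clause $\bar y\lor y'$, where $y$ is the variable just below and $y'$ the variable just above. In each original clause, replace each variable by the nearest variable on the corresponding vertical segment. These chains of implications preserve satisfiability.

List the variables and clauses height by height from the bottom, reading alternately from left to right and from right to left. Replace each clause by its occurrences, in the direction of reading, breaking ties arbitrarily. A positive interval goes from an odd height to the next height. Two such intervals starting at different heights are disjoint. If they start at the same height, one contains the other, because the next height is read backwards. Negative intervals are symmetric.
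\end{proof}

All arcs will be drawn from left to right, so the digraph will be acyclic. Some vertices are declared \emph{thin}, meaning that at most one path may use them. This is enforced by replacing such a vertex by a short horizontal arc, which preserves planarity and acyclicity.

We use three gadgets. As in~\cite{EIS}, a variable is a choice between two tracks. As in the acyclic reduction of~\cite{Naves}, a path certifies a clause by changing track. The gadgets $\VAR$ and $\POS$ are shown in Figure~\ref{fig:gadgets}. Their thin vertices are those named $d,m,u,w$. We list the entering and leaving arcs from bottom to top.
\begin{itemize}
\item $\VAR$ has arcs $au,aw,ub,wb$. It is entered by $p,q^-$ at $a$ and by $q^+$ at $w$. It is left by $\bar q^-$ from $u$ and by $\bar q^+,\bar p$ from $b$.
\item $\POS$ has arcs $ad,am,dm,du,mc,cu,cw,ub,wb$. It is entered by $p^-$ at $d$, by $p^+,q^-$ at $a$, and by $q^+$ at $c$. It is left by $\bar q,\bar p^-$ from $b$ and by $\bar p^+$ from $w$.
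\item $\NEG$ is obtained from $\POS$ by a half-turn and the reversal of all arcs. In the names of the arcs, we exchange barred with unbarred letters, and $+$ with $-$. So it is entered by $p^-,p^+,q$ and left by $\bar q^-,\bar q^+,\bar p^-,\bar p^+$.
\end{itemize}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.8cm,>=latex,
 v/.style={circle,draw,inner sep=0pt,minimum size=13pt,font=\small}]
\node[v] (a) at (0,1) {$a$}; \node[v] (u) at (1,0) {$u$};
\node[v] (w) at (1,2) {$w$}; \node[v] (b) at (2,1) {$b$};
\foreach \i/\j in {a/u,a/w,u/b,w/b} \draw[->] (\i)--(\j);
\draw[->] (-1,0.65) node[left]{$p$} -- (a);
\draw[->] (-1,1.35) node[left]{$q^-$} -- (a);
\draw[->] (-1,2) node[left]{$q^+$} -- (w);
\draw[->] (u)--(3,0) node[right]{$\bar q^-$};
\draw[->] (b)--(3,0.65) node[right]{$\bar q^+$};
\draw[->] (b)--(3,1.35) node[right]{$\bar p$};
\begin{scope}[shift={(7,0)}]
\node[v] (A) at (0,1) {$a$}; \node[v] (D) at (1,0) {$d$};
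\node[v] (M) at (2,1) {$m$}; \node[v] (C) at (3,2) {$c$};
\node[v] (U) at (4.3,0) {$u$}; \node[v] (W) at (4.3,2) {$w$};
\node[v] (B) at (5.3,1) {$b$};
\foreach \i/\j in {A/D,A/M,D/M,D/U,M/C,C/U,C/W,U/B,W/B} \draw[->] (\i)--(\j);
\draw[->] (-1,0) node[left]{$p^-$} -- (D);
\draw[->] (-1,0.65) node[left]{$p^+$} -- (A);
\draw[->] (-1,1.35) node[left]{$q^-$} -- (A);
\draw[->] (-1,2) node[left]{$q^+$} -- (C);
\draw[->] (B)--(6.3,0.65) node[right]{$\bar q$};
\draw[->] (B)--(6.3,1.35) node[right]{$\bar p^-$};
\draw[->] (W)--(6.3,2) node[right]{$\bar p^+$};
\end{scope}
\end{tikzpicture}
\caption{The gadgets $\VAR$ (left) and $\POS$ (right).}
\label{fig:gadgets}
\end{figure}

A \emph{routing} of a gadget is a pair of arc-disjoint paths sharing no thin vertex: a path $P$ that enters and leaves by arcs with letter $p$, and a path $Q$ that enters and leaves by arcs with letter $q$. We say that $P$ \emph{switches} if it goes from $p^-$ to $\bar p^+$.

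\begin{myclaim}\label{cl:gadgets}
At most two paths of a solution traverse a gadget. Moreover:
\begin{itemize}
\item[$(i)$] $\VAR$ has a routing with $Q$ from $q^-$ to $\bar q^-$, and one with $Q$ from $q^+$ to $\bar q^+$, but none with $Q$ from $q^+$ to $\bar q^-$.
\item[$(ii)$] In $\POS$, $P$ can go from $p^-$ to $\bar p^-$, or from $p^+$ to $\bar p^+$, while $Q$ uses $q^-$. There is a routing in which $P$ switches, and in every such routing $Q$ uses $q^+$.
\item[$(iii)$] The same holds in $\NEG$, with $\bar q^+$ in place of $q^-$ and $\bar q^-$ in place of $q^+$.
\end{itemize}
\end{myclaim}

\begin{proof}
Every path through a gadget uses $u$ or $w$, which are thin. For $(i)$, take $(P,Q)=(awb,\,au)$ and $(aub,\,wb)$, and note that $u$ is not reachable from $w$. For $(ii)$, take $(dub,\,amcwb)$, $(amcw,\,adub)$ and $(dmcw,\,cub)$. A switching path must be $dmcw$, and it blocks both out-neighbours of $a$. Statement $(iii)$ follows by symmetry.
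\end{proof}

Given a nested formula, place gadgets $D_1,\dots,D_k$ along a rising diagonal: $\VAR$ for a variable, $\POS$ for a positive occurrence, and $\NEG$ for a negative one. Within a clause, identify $\bar p^-$ and $\bar p^+$ of each gadget with $p^-$ and $p^+$ of the next. Delete $p^+$ from the first gadget of the clause and $\bar p^-$ from the last. Each clause and each variable now has one entering and one leaving arc with letter $p$. Identify these in series, from $s'$ to $t'$. This is the \emph{spine}.

The \emph{left part} joins $s$ to the spine. For each item $i$, start with a directed path from $s$ to $D_i$, called \emph{row} $i$, passing above the earlier gadgets. It ends with $q^+$ in $\VAR$, with $q^-$ in $\POS$, and with $q$ in $\NEG$. Give each positive interval its own vertical strip to the left of $D_1$. The strips are ordered from left to right by increasing first item. In the strip of $\ival{i}{j}$:
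\begin{itemize}
\item put a thin vertex $z_h$ between rows $h$ and $h+1$, for each $h\in\ival{i}{j-1}$;
\item for $i<h<j$, replace an arc of row $h$ by two paths of length two, one through $z_{h-1}$ and one through $z_h$;
\item start the \emph{side track} of $i$, a path that leaves row $i$, passes through $z_i$, and runs just above row $i$ to the arc $q^+$ of $D_i$.
\end{itemize}
Each variable $j$ also has a side track, running just below row $j$ to the arc $q^-$ of $D_j$. It leaves row $j$ just before the first strip whose interval ends at $j$, or after all strips if there is none. It passes through the vertex $z_{j-1}$ of every strip whose interval ends at $j$.

An interval treated after $\ival{i}{j}$ is either contained in $\ival{i+1}{j}$ or starts after $j$. So later strips put no vertex between rows $i$ and $i+1$, and any vertex that they put between rows $j-1$ and $j$ is on the side track of $j$. Hence the left part is plane.

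\begin{myclaim}\label{cl:left}
Choose one arc from the left part into each gadget. The chosen arcs can be reached from $s$ by $k$ arc-disjoint paths of the left part sharing no thin vertex if and only if no positive interval $\ival{i}{j}$ has the side tracks of both $i$ and $j$ chosen.
\end{myclaim}

\begin{proof}
Consider the region of the left part strictly between rows $i$ and $j$ and to the right of the vertices $z_i,\dots,z_{j-1}$ of $\ival{i}{j}$. By the observation above, it can be entered only from these $j-i$ thin vertices. If both side tracks are chosen, then $j-i+1$ paths must enter it, which is impossible.

Conversely, let each path follow its row, and take its side track if that is chosen. In the strip of $\ival{i}{j}$, if the side track of $i$ is chosen, send row $h$ through $z_h$ for $i<h<j$. The side track of $j$ is then unused, so there is no conflict. Otherwise, send row $h$ through $z_{h-1}$, which leaves $z_{j-1}$ free for the side track of $j$.
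\end{proof}

The \emph{right part} joins the spine to $t$. It is built in the same way from the negative intervals, up to a half-turn and the reversal of all arcs. Its side tracks start with $\bar q^+$ in $\VAR$ and with $\bar q^-$ in $\NEG$, and it satisfies the symmetric version of Claim~\ref{cl:left}. The two parts lie on opposite sides of the diagonal. So the whole digraph is planar and acyclic, with $s,s',t,t'$ on its outer face. We request $k$ paths from $s$ to $t$ and one from $s'$ to $t'$.

\begin{proof}[Proof of Theorem~\ref{th:dag}]
Suppose that the formula is satisfied, and choose a true occurrence in each clause. Let $P$ switch exactly at the chosen occurrences, using the routings of Claim~\ref{cl:gadgets}. Route $Q$ from $q^+$ to $\bar q^+$ at true variables, and from $q^-$ to $\bar q^-$ at false ones. On the left, the side tracks needed are those of the chosen positive occurrences and of the false variables. On the right, they are those of the chosen negative occurrences and of the true variables. By Claim~\ref{cl:left} and its symmetric version, the routings extend to a solution.

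Conversely, consider a solution. No arc goes from the spine to the left part, or from the right part to the spine. So $P$ stays in the spine and traverses every gadget. Each of the $k$ $(s,t)$-paths traverses some gadget, and each gadget has room for only one of them. Thus each traverses exactly one gadget, and the solution induces a routing of every gadget.

Make a variable true if its gadget is entered by $q^+$, and false otherwise. In each clause, $P$ switches at some occurrence $i$. Let $j$ be its variable. If the occurrence is positive, the arc $q^+$ of $D_i$ is used. By Claim~\ref{cl:left}, the arc $q^-$ of $D_j$ is not used, so $j$ is true. If it is negative, the arc $\bar q^-$ of $D_i$ is used, so the arc $\bar q^+$ of $D_j$ is not. By Claim~\ref{cl:gadgets}$(i)$, $j$ is false. Hence every clause is satisfied.

The construction is polynomial and the problem is in NP, so the theorem follows from Claim~\ref{cl:nested}.
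\end{proof}

Our undirected instances have many vertices of odd degree. We do not know whether two pairs on one face remain hard when the number of these vertices is bounded. Such an instance reduces to boundedly many planar Eulerian instances with a bounded number of demand edges, a case listed as open in~\cite{NS,Naves2}.

\begin{thebibliography}{99}
\bibitem{BK} M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. \emph{Internat. J. Comput. Geom. Appl.} 22 (2012), 187--205.
\bibitem{DF} M. E. Dyer and A. M. Frieze. Planar 3DM is NP-complete. \emph{J. Algorithms} 7 (1986), 174--184.
\bibitem{EIS} S. Even, A. Itai and A. Shamir. On the complexity of timetable and multicommodity flow problems. \emph{SIAM J. Comput.} 5 (1976), 691--703.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63 (2001), 512--530.
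\bibitem{Naves} G. Naves. The hardness of routing two pairs on one face. arXiv:0911.3024, 2009.
\bibitem{Naves2} G. Naves. On disjoint paths in acyclic planar graphs. arXiv:1008.3652, 2010.
\bibitem{NS} G. Naves and A. Seb\H{o}. Multiflow feasibility: an annotated tableau. In \emph{Research Trends in Combinatorial Optimization}, Springer, 2009, 261--283.
\bibitem{OS} H. Okamura and P. D. Seymour. Multicommodity flows in planar graphs. \emph{J. Combin. Theory Ser. B} 31 (1981), 75--81.
\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.
\bibitem{Schaefer} T. J. Schaefer. The complexity of satisfiability problems. \emph{Proc. 10th STOC} (1978), 216--226.
\bibitem{Schw} W. Schw\"arzler. On the complexity of the planar edge-disjoint paths problem with terminals on the outer boundary. \emph{Combinatorica} 29 (2009), 121--126.
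\bibitem{Sebo} A. Seb\H{o}. Integer plane multiflows with a fixed number of demands. \emph{J. Combin. Theory Ser. B} 59 (1993), 163--171.
\end{thebibliography}

\end{document}
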